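\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbf V}
\newcommand{\W}{\mathcal W}
\newcommand{\A}{\mathcal A}
\newcommand{\Nu}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\slt}{\mathfrak{sl}_3}
\newcommand{\p}{\mathsf p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ps}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Higher-spin symmetry in simply-laced boundary Toda CFTs]{Higher-spin symmetry in simply-laced boundary Toda conformal field theories: Ward identities and the boundary anomaly}
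\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the probabilistic Toda conformal field theory on the half-plane, associated with a simply-laced Lie algebra, has higher-spin symmetry. For every such Lie algebra and every coupling $\gamma\in(0,\sqrt2)$ we construct all the currents of the $W$-algebra. In rank at least two they satisfy the Ward identities if and only if, on each boundary arc, the boundary cosmological constants $\mu_i$ all vanish or all equal $\sqrt{\frac12\mu_{B,i}\cot(\pi\gamma^2/4)}$. The identities then hold pointwise, with arbitrary descendants at all insertions, and the correlation functions are smooth.

The case of $\slt_3$ with one current was considered by Cercl\'e and Huguenin, who state the identities with no such condition. We show that the condition is needed there too, and for $\gamma<1$ we compute the missing term.
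\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Higher-spin symmetry in the presence of a boundary}

\subsubsection{Symmetries of conformal field theories}
The bootstrap method of Belavin, Polyakov and Zamolodchikov \cite{BPZ} starts by turning the symmetries of a conformal field theory (CFT) into linear relations between correlation functions, the Ward identities. The symmetry algebra may be a $W$-algebra \cite{Zam}, which contains currents of higher spin besides the stress-energy tensor. On a surface with boundary, each holomorphic current must match its antiholomorphic partner along the boundary. Conformal invariance ensures this for the stress-energy tensor, but not for the other currents.

\subsubsection{Boundary Toda theories}
Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$ and of rank $r$. Its simple roots $(e_i)_{i\in I}$ span a Euclidean space $\fa$, with $|e_i|^2=2$ and dual basis $(\omega_i)$. We write $i\sim j$ when $\ps{e_i,e_j}=-1$. For $\gamma\in(0,\sqrt2)$ set
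\[
q=\gamma+\frac2\gamma,\qquad Q=q\sum_i\omega_i,\qquad b=\frac\gamma{\sqrt2}.
\]
Toda theory on the upper half-plane $\HH$ describes an $\fa$-valued field with background charge $Q$ and potential
\[
\sum_{i\in I}\Big(\mu_{B,i}\int_\HH e^{\gamma\ps{e_i,\Phi}}d^2x+\int_\R\mu_i\,e^{\frac\gamma2\ps{e_i,\Phi}}dx\Big).
\]
Its basic observables are the products of vertex operators $\V=\prod_{k=1}^NV_{\alpha_k}(z_k)\prod_{l=1}^MV_{\beta_l}(s_l)$, with $z_k\in\HH$ and $s_l\in\R$. We take $\mu_{B,i}>0$. The function $\mu_i$ is constant on each of the arcs that the $s_l$ cut out of $\R\cup\{\infty\}$, and each of its values is zero or has positive real part.

The expected symmetry algebra is the principal $W$-algebra $\W$ of $\g$. For the closely related affine Toda theories, the physics literature shows that few boundary potentials preserve the higher-spin charges: see \cite{CDRS,BCDR} for the classical theory and \cite{PRZ} for perturbative computations. The value proposed in that setting for the quantum theory \cite{Fat,FO} reads, in our normalization,
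\[
\mu_i^\star=\sqrt{\frac{\mu_{B,i}}2\cot\frac{\pi\gamma^2}4}.
\]

\subsubsection{The probabilistic approach and main results}
Liouville theory ($r=1$) was constructed in \cite{DKRV,HRV}. Its Ward identities are studied in \cite{KRV1,Cer1,WX}, and the smoothness of its correlation functions on the sphere in \cite{Oik}. Toda theories were constructed in \cite{CRV,CH1}. Their spin-three Ward identity was proved for $\slt_3$ on the sphere by Cercl\'e and Huang \cite{CHu}. For general $\g$, Cercl\'e \cite{Cer2} obtained Ward identities for Dotsenko--Fateev integrals, which require a neutrality condition on the weights. The closest work to ours is that of Cercl\'e and Huguenin \cite{CH2}. It concerns $\slt_3$ on the half-plane, with one mode $L_{-n}$ or $W_{-n}$ at one insertion and derivatives taken in the weak sense.

We treat all simply-laced algebras, all currents and all descendants. List the points $z_k,\bar z_k,s_l$ as $z_1,\dots,z_{2N+M}$, with weights $\alpha_1,\dots,\alpha_{2N+M}$. For $A\in\W$ write $A(z)=\sum_nA_{(n)}z^{-n-1}$, and call a product of such modes a \emph{word}. We denote by $\bm u\V$ the product $\V$ with a word $u_k$ applied at each $z_k$. A superscript $(k)$ means that a further mode is applied at $z_k$.

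\begin{theorem}\label{thm:main}
Let $\g$ be simply laced and $\gamma\in(0,\sqrt2)$. Assume that on each boundary arc
\begin{equation}\label{star}
\mu_j(\mu_i-\mu_i^\star)=0\qquad\text{whenever } i\sim j.\tag{$\star$}
\end{equation}
Then for all weights satisfying the Seiberg bounds \eqref{seiberg} and all words, contour integrals of the currents define correlation functions $\ps{\bm u\V}$ with the following properties.
\begin{enumerate}
\item They are $C^\infty$ in the insertion points and analytic in the weights, and $L_{-1}^{(k)}$ acts as $\partial_{z_k}$.
\item The modes obey the commutation relations of $\W$, and the vertex operators are highest-weight vectors. If all the $\ps{\alpha_k,e_i}$ are negative enough, the descendant at $z_k$ is the usual Wick polynomial, inserted in the path integral without any counterterm.
\item Let $A\in\W$ be quasi-primary of spin $s$. Let $f$ be a rational function with finite poles among the $z_k$ and with $f(z)=O(z^{2s-2})$ at infinity. Then
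\begin{equation}\label{ward}
\sum_{k=1}^{2N+M}\big\langle\big(\operatorname{Res}_{z=z_k}f(z)A(z-z_k)\big)^{(k)}\bm u\V\big\rangle=0.
\end{equation}
\end{enumerate}
Without \eqref{star}, the same statements hold for the Virasoro subalgebra of $\W$.
\end{theorem}

The choice $f=(z-z_k)^{s-1-n}$ with $n\ge s$ gives the local Ward identities, and $f=z^m$ with $0\le m\le2s-2$ gives the global ones. For $\slt_3$ and empty words these are the formulas of \cite[Theorems 1.1 and 1.2]{CH2}.

When $r\ge2$, condition \eqref{star} says that on the given arc either all $\mu_i=0$ or all $\mu_i=\mu_i^\star$. It is optimal.

\begin{theorem}\label{thm:converse}
For all $\gamma\in(0,\sqrt2)$, all cosmological constants and all $A\in\W$, the function $\ps{A(z)\V}$ is defined and holomorphic away from $\R$ and the insertions. If \eqref{star} fails on some arc, then there are $A\in\W$ and bulk insertions for which this function does not extend holomorphically to that arc. In particular it is not the rational function prescribed by the Ward identities.
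\end{theorem}

In the first non-trivial case we compute the defect.

\begin{theorem}\label{thm:anomaly}
Let $\g=\slt_3$, $\gamma<1$ and $M=0$, and let $W$ be the spin-three current \eqref{W3}. Then
\[
\ps{W(z)\V}=\sum_{k=1}^{2N}\sum_{n=0}^2\frac{\ps{W^{(k)}_{(n)}\V}}{(z-z_k)^{n+1}}+\int_\R\frac{\sigma(y)}{z-y}\,dy,
\qquad
\sum_{k=1}^{2N}\ps{W_{(0)}^{(k)}\V}=-\int_\R\sigma(y)\,dy,
\]
where $\sigma(y)=2\gamma\big(\mu_2c_1\ps{V_{\gamma(2e_1+e_2)}(y)\V}-\mu_1c_2\ps{V_{\gamma(e_1+2e_2)}(y)\V}\big)$ and
\begin{equation}\label{ci}
c_i=4\sin^2\Big(\frac{\pi b^2}2\Big)\frac{\Gamma(b^2)\Gamma(1-2b^2)}{\Gamma(1-b^2)}\big(\mu_i^2-(\mu_i^\star)^2\big).
\end{equation}
\end{theorem}

\subsection{Earlier statements and remaining questions}

\subsubsection{Two discrepancies with the literature}
The spin-three identities of \cite{CH2} are stated without \eqref{star}, and cannot hold in that generality. For example, if $\gamma<1$ and $\mu_1=0<\mu_2$, then $\sigma<0$ and the first global identity fails. A term that produces $\sigma$ is visible in the proof given there. Stokes' formula yields an integral along $\R+i\delta$, which is discarded away from the insertions. When one screening operator lies at $x+i\delta$ and another, of the other type, lies at $y\in\R$, this integral contains the factor
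\[
\int_\R\Im\Big(\frac1{y-x-i\delta}\Big)\,\delta^{-\gamma^2}|y-x-i\delta|^{\gamma^2}dy,
\]
which is positive and independent of $\delta$.

We reduce \eqref{star} to the boundary BPZ equation of Liouville theory with coupling $2b$. According to \cite[Theorem 1.2]{BW} and \cite[Theorem 1.3]{Cer1}, this equation holds for all cosmological constants when $2b>\sqrt2$. Proposition \ref{prop:bpz} shows that it does not. From these two theorems we use only the case $2b<\sqrt2$, and only for Theorem \ref{thm:anomaly}. The Liouville input for Theorems \ref{thm:main} and \ref{thm:converse} is the BPZ equation of Ang \cite{Ang}.

\subsubsection{What is not covered}
We do not treat non-simply-laced algebras, where the spins of the generators can be too large for our estimates. Nor do we treat the twisted boundary conditions of \cite{CH1}, or non-zero purely imaginary $\mu_i$.

\section{Framework, method and technical estimates}

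\subsection{The general setting}

\subsubsection{The Toda field and its correlation functions}
Let $X$ be the $\fa$-valued Gaussian free field on $\HH$ whose orthonormal components are independent with covariance $-\ln(|x-y||x-\bar y|)+2\ln|x|_++2\ln|y|_+$, where $|x|_+=\max(1,|x|)$. Let $\mathbf P$ be the law of $\Phi=X-2Q\ln|\cdot|_++\bm c$ when $\bm c$ is distributed as $e^{-\ps{Q,\bm c}}d\bm c$. This infinite measure is invariant under $\Phi\mapsto\Phi\circ\psi+Q\ln|\psi'|$ for $\psi\in PSL(2,\R)$ \cite{HRV,CH1}. We extend $\Phi$ to $\C$ by $\Phi(\bar z)=\Phi(z)$.

Let $\Phi_\rho$ be the circle average at radius $\rho$. When derivatives are needed we use instead a smooth radial mollifier, dilated so as to give the same limits below. The vertex operators are the limits of $\rho^{|\alpha|^2/2}e^{\ps{\alpha,\Phi_\rho}}$ in the bulk and of $\rho^{|\alpha|^2/4}e^{\ps{\alpha,\Phi_\rho}/2}$ on the boundary, understood through Girsanov's theorem. The chaos measures \cite{RV} are $M_i=V_{\gamma e_i}d^2x$ on $\HH$ and $M_i^\partial=V_{\gamma e_i}dx$ on $\R$. Set
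\[
U_i^\partial=\mu_iM_i^\partial,\qquad U_i=\mu_{B,i}M_i+U_i^\partial,\qquad U_K=\sum_{i\in K}U_i\quad(K\subset I).
\]
Our assumptions give $|U_i|\le C\Re U_i$. The \emph{$K$-theory} is the model with potential $U_K$. The Toda correlation function $\ps\V=\int\V e^{-U_I(\overline\HH)}d\mathbf P$ converges \cite{CH1} under the Seiberg bounds
\begin{equation}\label{seiberg}
\Big\langle\sum_{k\le N}\alpha_k+\frac12\sum_l\beta_l-Q,\omega_i\Big\rangle>0,\qquad\ps{\alpha_k-Q,e_i}<0\qquad(i\in I,\ k\le2N+M).
\end{equation}

\subsubsection{The $W$-algebra}
Let $\mathcal H(\fa)$ be the Heisenberg vertex algebra of polynomials in $J=\partial\Phi$ and its derivatives. Here $\ps{u,J(z)}\ps{v,J(w)}\sim-\frac12\ps{u,v}(z-w)^{-2}$, and $\partial^kJ$ has spin $k+1$. The \emph{symbol} of an element is the polynomial on $\fa$ obtained by setting the derivatives of $J$ to zero.

We use the following standard facts \cite[Chapter 15]{FBZ}, \cite{Ara}. The Miura map identifies the principal $W$-algebra at level $k+h^\vee=-b^2$ with a subalgebra $\W=\W(\g)$ of $\mathcal H(\fa)$, with conformal vector $T=\ps{Q,\partial J}-\ps{J,J}$. It is freely generated by $r$ fields whose coefficients are Laurent polynomials in $\gamma$ and whose symbols are basic invariants of the Weyl group. For generic $\gamma$ it is the joint kernel of the screening charges $\oint V_{\gamma e_i}$.

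For $K\subset I$, let $\g_K$ be the corresponding semisimple algebra and $\fa_K$ the span of $(e_i)_{i\in K}$. Put $\W_K=\W(\g_K)\otimes\mathcal H(\fa_K^\perp)$, where $\W(\g_K)$ is a tensor product over the connected components of $K$. Then $\W_K\subset\W_L$ for $L\subset K$. This follows from the screening description for generic $\gamma$, and by continuity for all $\gamma$.

\begin{lemma}\label{lem:gen}
If $r\ge2$, then $\W$ is generated under the products $A_{(n)}B$, $n\in\mathbb Z$, by fields of spin at most $2r-1$. If $r\ge3$, fields of spin at most $r$ suffice, except possibly for finitely many $\gamma$ in types $E_7$ and $E_8$.
\end{lemma}

\begin{proof}
By Wick's theorem, if $A$ and $B$ have symbols $P$ and $P'$, then $A_{(1)}B$ has symbol $-\frac12\ps{\nabla P,\nabla P'}$. So it suffices to produce basic invariants, modulo decomposable ones, by this operation. In type $A_r$ the power sum of degree $3$ produces all the higher ones. In type $D_r$ the power sum of degree $4$ produces the higher even ones, and the Pfaffian has degree $r$. In type $E$, basic invariants of degrees $d$ and $d'$ produce a basic invariant whenever $d+d'-2$ is a degree \cite{Giv,DPP}. Hence the spins $2,5,6$ suffice for $E_6$, the spins $2,6,8$ for $E_7$, and the spins $2,8,12$ for $E_8$.

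It remains to see that the spins $2,6$ for $E_7$ and $2,8$ for $E_8$ suffice generically. As $\gamma\to0$, $\W$ degenerates to the classical Drinfeld--Sokolov algebra. There the vacuum-preserving modes, taken modulo those of non-linear fields, form a Lie algebra isomorphic to $\g$, in which $T$ gives the principal $\mathfrak{sl}_2$ \cite{BoW,FOT}. In $E_7$ and $E_8$ this $\mathfrak{sl}_2$ is a maximal subalgebra \cite{Dyn}. So the subalgebra generated by our two fields contains each generator up to terms built from lower ones, and by induction it is everything. Generation is ensured by the non-vanishing of finitely many determinants that are rational in $\gamma$. It therefore persists for all but finitely many $\gamma$.
\end{proof}

\subsection{Local states and outline of the method}

\subsubsection{States}
A disc $D=B(z_0,\eps)$ is \emph{interior} if its closure avoids $\R$, and is a \emph{boundary disc} if $z_0\in\R$. We use no other discs, and set $d=2$ in the first case and $d=1$ in the second. We write $tD=B(z_0,t\eps)$. A set is identified with its mirror image in expressions such as $U_i(D\setminus D')$.

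Given the field outside $D$, we have $\Phi=h_D+X_D$ in $D$. Here $h_D$ is harmonic and $X_D$ is an independent free field, with Dirichlet condition on $\partial D$ and Neumann condition on $D\cap\R$. Inside the unit disc this is the Markov property of $X$, and M\"obius invariance covers the other discs. Let $\E_D$ be the expectation over $X_D$, let $\Omega(D)$ be the oscillation of $h_D$ on $\frac34D$, and put
\[
\lambda_i(D)=\big(\eps^qe^{\ps{e_i,h_D(z_0)}}\big)^{d\gamma/2}.
\]
For interior discs put also $m_i(D)=\E_D[M_i(D)]$ and $\ell_i(D)=\min(1,m_i(D))$. We write $F\lesssim_DG$ for $F\le Ce^{C\Omega(D)}G$, with $C$ independent of $D$ and $h_D$.

A \emph{state} in $D$ is a function of $h_D$. It represents everything inside $D$, including the Boltzmann weight. Identities between states are meant almost surely. A state is \emph{tempered} if it is $\lesssim_D\prod_i(1+\lambda_i(D))^C$, up to a constant depending on $D$. If it contains $V_\alpha(z)$, we allow the further factor $e^{\frac d2\ps{\Re\alpha,h_D(z)}}$. Tempered states in disjoint discs can be inserted in correlation functions:
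\[
\ps{O_D\V}=\int O_D\,\V\,e^{-U_I(D^c)}\,d\mathbf P.
\]
This converges when the full set of vertex operators obeys \eqref{seiberg}. Indeed $\Omega(D)$ has Gaussian tails and chaos masses have all negative moments, so one can integrate over $\bm c$ and apply H\"older's inequality.

\subsubsection{The method}
We argue by induction on the Dynkin diagram. Suppose that a current is known in every $K$-theory with $K\ne I$. By inclusion--exclusion, what is left to control in a small disc involves all $r$ interactions at once. This part has relative size $o(\eps^{2r})$ in the bulk and $o(\eps^r)$ at the boundary, which is enough for the generators of Lemma \ref{lem:gen}. Only two cases require a computation: the stress-energy tensor in rank one, and the spin-three current of $\slt_3$ at the boundary. Condition \eqref{star} comes from the second. Algebraic identities are transferred from the free field by analytic continuation from very negative weights, an idea that we take from \cite{GKRV,BW,Cer1}.

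\subsection{Technical estimates}
For $\bm p=(p_i)\in[0,\infty)^I$ let
\[
\Delta(\bm p)=\sum_ip_i(1+b^2-b^2p_i)+b^2\sum_{\text{edges }\{i,j\}}p_ip_j.
\]
This is the conformal weight of $\gamma\sum p_ie_i$. In particular $\Delta(\bm1)=r+b^2(r-1)$.

\begin{lemma}\label{lem:gauss}
Let $D',D_1,\dots,D_n\subset\frac34D$ be discs.
\begin{enumerate}
\item If $\theta<1$ and each $F_i\ge0$ is a non-decreasing function of $\ps{e_i,X_D}$, then
\[
\E_D\Big[e^{C\sum_k\Omega(D_k)}\prod_iF_i^\theta\Big]\lesssim_D\prod_i(\E_DF_i)^\theta.
\]
\item If $D'$ has the same type as $D$ and the ratio of their radii is $\kappa$, then
\[
\E_D\Big[e^{C\Omega(D')}\prod_i\lambda_i(D')^{p_i}\Big]\lesssim_D\kappa^{d\Delta(\bm p)}\prod_i\lambda_i(D)^{p_i}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The increments of the harmonic Gaussian function $h_{D'}-h_D$ on $\frac45D'$ have uniformly bounded variance. So its oscillation on $\frac34D'$ has uniform Gaussian tails, and likewise for the $D_k$. The Green function of $X_D$ is non-negative and $\ps{e_i,e_j}\le0$ for $i\ne j$. The Slepian-type inequality of \cite{JPP} therefore gives $\E_D\prod F_i\le\prod\E_DF_i$, and H\"older's inequality yields (1).

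For (2), each component of $h_{D'}-h_D$ at the centre of $D'$ has variance $\frac2d\ln\frac1\kappa+O(1)$, which produces the power of $\kappa$. Its covariance with the increments above is bounded, so the Girsanov shift changes $\Omega(D')$ by $O(1)$.
\end{proof}

Let $D'\subset\frac34D$ be an interior disc with centre $w$ and radius at most $|\Im w|/10$. We measure the size of the $i$-th interaction by
\[
Y_i=Y_i(D,D')=M_i^\partial(D)+M_i(D)^{1/2}+m_i(D')^{1/2}.
\]
Set $p_\gamma=\min(2,b^{-2})>1$.

\begin{lemma}\label{lem:bdry}
Let $D_0$ and $D$ be boundary discs with $2D\subset\frac34D_0$ and ratio of radii $\kappa$. If all $p_i<p_\gamma$, then uniformly in $D'$,
\[
\E_{D_0}\Big[e^{C\Omega(D')}\prod_iY_i^{p_i}\Big]\lesssim_{D_0}\kappa^{\Delta(\bm p)}\prod_i\lambda_i(D_0)^{p_i}.
\]
\end{lemma}

\begin{proof}
We first show that $\E_{2D}Y_i^p\lesssim_{2D}\lambda_i(2D)^p$ for $p<p_\gamma$. By Jensen's inequality we may take $p>1$. For $M_i^\partial$ this is the standard moment bound \cite{RV}. For $m_i(D')$ it follows from $p/2\le1$ and $\E_{2D}M_i(D')\lesssim_{2D}\lambda_i(2D)^2$, which holds since $\gamma^2<2$.

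For $M_i(D)$, cut $D$ into Whitney squares as in \cite{HRV}. There are $O(2^n)$ squares of relative size $2^{-n}$. Condition on the outside of a boundary disc of comparable size, and use Jensen's inequality and Lemma \ref{lem:gauss}(2). This shows that the mass of each square has $(p/2)$-th moment $\lesssim_{2D}2^{-np(1+b^2-b^2p)}\lambda_i(2D)^p$. Since $p(1+b^2-b^2p)>1$ and $x^{p/2}$ is subadditive, we can sum over the squares.

Now apply Lemma \ref{lem:gauss}(1) in $2D$ with $F_i=Y_i^{p_i/\theta}$ and $\theta$ close to $1$, and then Lemma \ref{lem:gauss}(2).
\end{proof}

Let $\mathcal C_K=\{\alpha\in\fa:\ps{\alpha-Q,e_i}<0\text{ for }i\in K\}$. Fix $z\in\frac12D$, real if $D$ is a boundary disc, and write $B_\delta=B(z,\delta)$. Let $\E_D^\alpha$ be the expectation after the Girsanov shift caused by $V_\alpha(z)$.

\begin{lemma}\label{lem:vertex}
There is $\eta(\alpha)>0$, locally bounded below on $\mathcal C_K$ and tending to $\infty$ as $\max_{i\in K}\ps{\alpha,e_i}\to-\infty$, such that
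\[
\E^\alpha_D\Big[\min\Big(1,\sum_{i\in K}Y_i(B_\delta,D')\Big)\Big]=O(\delta^{2\eta(\alpha)})
\]
with a tempered constant, whenever $D'$ is at distance at least $\delta/C$ from $z$. The state $\E_D[V_\alpha(z)e^{-U_K(D)}]$ extends analytically, as a tempered state, to a complex neighbourhood of $\mathcal C_K$.
\end{lemma}

\begin{proof}
On the dyadic annulus at distance $t$ from $z$, the shift multiplies $Y_i$ by $O(t^{-\frac\gamma2\ps{\alpha,e_i}})$. By the two previous lemmas, for $p\le1$ the contribution of this annulus has $p$-th moment $O(t^{\frac{p\gamma}2\ps{Q-\alpha,e_i}-b^2p^2})$. Choose $p$ so that the exponent is positive, taking $p=1$ for very negative $\alpha$, and sum over the annuli.

For analyticity we follow \cite{KRV2}. Replace $V_\alpha$ by its circle-average approximation at radius $\delta$ and remove $B_\delta$ from the potential. The result is entire in $\alpha$. By the martingale property of circle averages, it changes by $O(\delta^{2\eta(\Re\alpha)-|\Im\alpha|^2/2})$ when $\delta$ is halved. It therefore converges locally uniformly near $\mathcal C_K$.
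\end{proof}

\begin{lemma}\label{lem:total}
Let $O_D$ be a sum of tempered states and fix the boundary insertions outside $\overline D$. If $\ps{O_D\V}=0$ for all bulk insertions outside $\overline D$ satisfying the Seiberg bounds, then $O_D=0$.
\end{lemma}

\begin{proof}
Fix one such $\V$ and consider the finite complex measure $O_D\V e^{-U_I(D^c)}\mathbf P$. Add $n$ insertions with small weights $t_kv_k$, and integrate their positions against test functions $f_k$ supported away from $\overline D$, $\R$ and the insertions. The resulting products of chaos integrals have zero integral against our measure.

As $t\to0$, $t^{-1}\int f(V_{tv}-1)$ converges to $\int f\ps{v,\Phi}$ with all its moments. So all joint moments of these linear functionals vanish. They have exponential moments, because the bounds \eqref{seiberg} are strict. Hence the measure vanishes on the $\sigma$-field generated by the field outside $D$. Since $O_De^{-U_I(D^c)}$ is measurable for this $\sigma$-field, $O_D=0$.
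\end{proof}

\section{Currents, descendant fields and Ward identities}

\subsection{Construction of the currents}

\subsubsection{Definitions and uniqueness}
For a family $(O^L)$ indexed by subsets of $I$, its \emph{connected parts} are $O^{[L]}=\sum_{L'\subset L}(-1)^{|L\setminus L'|}O^{L'}$. Thus $O^K=\sum_{L\subset K}O^{[L]}$.

\begin{defi}\label{def:real}
Let $A\in\mathcal H(\fa)$ have spin $s$. A \emph{$K$-realization} of $A$ is a family of states $A^L_D(z)$, indexed by $L\subset K$ and by the interior discs $D$, holomorphic in $z\in\frac12D$, such that:
\begin{enumerate}
\item[(i)] $A^\emptyset_D(z)$ is the polynomial $A$ evaluated on $J=\partial h_D$ at $z$;
\item[(ii)] $A_D^L(z)=\E_D[A^L_{D'}(z)e^{-U_L(D\setminus D')}]$ if $D'\subset D$ and $z\in\frac12D\cap\frac12D'$;
\item[(iii)] $|A_D^{[L]}(z)|\lesssim_D\eps^{-s}\prod_{i\in L}\ell_i(D)^\theta$ for each $\theta<1$, where $\eps$ is the radius of $D$.
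\end{enumerate}
\end{defi}

In an interior disc, $\partial_z\partial_w$ of the Dirichlet Green function is exactly $-\frac12(z-w)^{-2}$. So (i) is the Wick polynomial of the free field, and products of such states obey the operator product expansion of $\mathcal H(\fa)$. With $R=D\setminus D'$, condition (ii) is equivalent to
\begin{equation}\label{conn}
A_D^{[L]}=\sum_{L'\subset L}\E_D\Big[A^{[L']}_{D'}\,e^{-U_{L'}(R)}\prod_{i\in L\setminus L'}\big(e^{-U_i(R)}-1\big)\Big].
\end{equation}

\begin{lemma}\label{lem:unique}
A field has at most one $K$-realization. If $A$ is quasi-primary, its realization transforms under $PSL(2,\R)$ as a tensor of spin $s$.
\end{lemma}

\begin{proof}
Let $O$ be the difference of two realizations. Then $O^\emptyset=0$, so $|O_D^L|\lesssim_D\eps^{-s}\sum_{i\in L}\ell_i(D)^{1/2}$. Fix $z_0\in\frac12D$. For $z$ near $z_0$ and $D'=B(z,|z-z_0|/10)$, put
\[
F_\alpha(z)=\E_D\big[V_\alpha(z_0)O^L_{D'}(z)e^{-U_L(D\setminus D')}\big].
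\]
By (ii) this is holomorphic in a punctured neighbourhood of $z_0$. By Lemma \ref{lem:vertex} and the Cauchy--Schwarz inequality, it is analytic in $\alpha\in\mathcal C_L$ and is $O(|z-z_0|^{\eta(\alpha)-s})$. So each Laurent coefficient vanishes for very negative $\alpha$, hence on all of $\mathcal C_L$. Taking $\alpha=0$ gives $O^L_D=0$.

This argument uses the bound only at the centres of small discs, and the ratio $\frac34$ in $\Omega$ may be replaced by $\frac45$. It therefore applies to the difference between a realization and its M\"obius transform. The free part of this difference vanishes when $A$ is quasi-primary.
\end{proof}

By uniqueness, $A^L$ does not depend on $K\supset L$. It is also unchanged when a constant in $\fa_L^\perp$ is added to the field.

Now let $D$ be a boundary disc. For non-real $w\in\frac12D$, set $D_w=B(w,|\Im w|/10)$ and define $A_D^K(w)$ by (ii) with $D'=D_w$. This function is holomorphic off $\R$ and is $\lesssim_D|\Im w|^{-s}$. Call a smooth function $\phi$ \emph{almost analytic} if $\bar\partial\phi$ vanishes to infinite order on $\R$. Every test function on $\R$ has such an extension.

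\begin{defi}
Let the $\mu_i$ be constant on $D\cap\R$. The \emph{anomaly} of $A$ in the $K$-theory is
\[
\A_D^K(\phi)=-\frac1\pi\int\bar\partial\phi(w)\,A_D^K(w)\,d^2w,\qquad\phi\in C_c^\infty(\tfrac12D)\text{ almost analytic}.
\]
We say that $A$ is \emph{conserved} for these $\mu_i$ if the anomaly vanishes for all $D$ and $\phi$.
\end{defi}

By Stokes' formula the anomaly depends only on $\phi|_\R$. It is the jump of the distributional boundary values of $A_D^K$, normalized so that $\int\frac{\sigma(y)}{w-y}dy$ has anomaly $\int\phi\sigma$. It vanishes if and only if $A_D^K$ extends holomorphically across $\R$. By a partition of unity and translation invariance, it suffices to check this on the small discs of any one interval.

\subsubsection{The stress-energy tensor in rank one}

\begin{lemma}\label{lem:vir}
If $r=1$, then $T$ has a realization, and it is conserved for every $\mu_1$.
\end{lemma}

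\begin{proof}
This is a local form of the integration by parts and symmetrization used in \cite{KRV1,Cer1}. Put $\varphi=\ps{e_1,\Phi}$, so that $T[\varphi]=\frac q2\partial^2\varphi-\frac12(\partial\varphi)^2$. Let $D$ be a disc of either type and $h=\ps{e_1,h_D}$. We regard $U=U_1$ as a measure on the disjoint union of the bulk and boundary parts of $D$, and write it as $\mathsf m(x):\!e^{Z(x)}\!:dx$. Here $Z=\gamma\ps{e_1,X_D}$ in the bulk and $Z=\frac\gamma2\ps{e_1,X_D}$ on the boundary. Let $\mathsf K$ be the covariance of $Z$, and let $g_x(z)$ be the covariance of $Z(x)$ with $\varphi(z)$. Then $\partial g_x$ is meromorphic in $D$, with simple poles of residue $-\gamma$ at the points of $\{x,\bar x\}\cap D$.

For $f\in C_c^\infty(\frac23D\setminus\R)$, Gaussian integration by parts gives
\begin{equation}\label{Tf}
\lim_{\rho\to0}\E_D\Big[e^{-U(D)}\!\int fT[\varphi_\rho]\Big]
=\E_D\Big[e^{-U(D)}\Big(F_0-\int F_1\,dU+\frac12\iint F_2\,dU\,dU\Big)\Big],
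\end{equation}
where
\[
F_0=\int fT_D^\emptyset,\qquad F_1(x)=\mathrm{p.v.}\!\int f\,\big(T[g_x]-\partial h\,\partial g_x\big),\qquad F_2(x,y)=-\int f\,\partial g_x\,\partial g_y.
\]
To justify the limit, note that $\int\frac{f(z)\,d^2z}{(z-x)(z-y)}$ is a difference quotient of the Cauchy transform of $f$, which is smooth. So the kernels are bounded uniformly in $\rho$ in terms of $\|f\|_{C^2}$. They converge off the diagonal, which $U\otimes U$ does not charge. Finally $|U|(D)^k|e^{-U(D)}|$ is bounded. The right-hand side of \eqref{Tf} thus defines a distribution $T_D$, which satisfies (ii) by the tower property. The formula extends by continuity to $f$ vanishing to infinite order on $\R$.

Take $f=-\bar\partial\phi/\pi$ with $\phi$ almost analytic. Let $\xi$ be the complex vector field $\phi(x)\partial_x$ in an interior disc, and $\phi(x)\partial_x+\phi(\bar x)\partial_{\bar x}$ in a boundary disc. The latter is tangent to $\R$. Then $F_0=0$, while $F_1$ and $F_2$ are sums of residues. Using $\frac{\gamma q}2-\frac{\gamma^2}2=1$ we get
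\[
F_1=\frac{\operatorname{div}(\mathsf m\xi)}{\mathsf m},\qquad F_2=(\xi_x+\xi_y)\mathsf K(x,y).
\]
For the mollified field, $\int\operatorname{div}(\xi\,\mathsf m_\rho:\!e^{Z_\rho}\!:)=0$ by tangency. Multiply by $e^{-U_\rho(D)}$, take expectations, integrate $\xi Z_\rho$ by parts in the Gaussian sense, and symmetrize. This gives
\[
\E_D\Big[e^{-U_\rho(D)}\Big(\int\frac{\operatorname{div}(\mathsf m_\rho\xi)}{\mathsf m_\rho}\,dU_\rho-\frac12\iint(\xi_x+\xi_y)\mathsf K_\rho\,dU_\rho\,dU_\rho\Big)\Big]=0.
\]
These kernels are uniformly bounded because $\phi$ is Lipschitz. They converge locally uniformly off the diagonal and, for bulk variables, off $\R$. Since $U_\rho\to U$ weakly in probability, we obtain $T_D(\bar\partial\phi)=0$. So $T_D$ is holomorphic by Weyl's lemma, and its anomaly vanishes.

For (iii), evaluate $T_D(z)$ by taking $f$ to be a radial mollifier at $z$, of radius $\eps/10$. The kernels are then $\lesssim_D\eps^{-2}$. Hence $|T_D-T_D^\emptyset|\lesssim_D\eps^{-2}\E_D\min(1,M_1(D))\le\eps^{-2}\ell_1(D)$.
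\end{proof}

\subsubsection{Composite currents}

\begin{lemma}\label{lem:prod}
The fields having a $K$-realization form a vertex subalgebra of $\mathcal H(\fa)$. So do those that are conserved for given $\mu_i$.
\end{lemma}

\begin{proof}
Let $A$ and $B$ have realizations. Choose disjoint small discs $D'\ni z$ and $D''\ni w$ in $D$, let $R=D\setminus(D'\cup D'')$, and put
\[
F^L(z,w)=\E_D\big[A^L_{D'}(z)B^L_{D''}(w)e^{-U_L(R)}\big].
\]
By (ii) this does not depend on the small discs, and it is holomorphic for $z\notin\{w,\bar w\}$. For interior $D$ define
\[
(A_{(n)}B)^L_D(w)=\frac1{2\pi i}\oint_{|z-w|=\eps/8}(z-w)^nF^L(z,w)\,dz.
\]
Property (i) is Wick's theorem, and (ii) follows by shrinking the contour. For (iii), take $D'$ and $D''$ of radius $\eps/20$ and expand
\[
F^{[L]}=\sum_{L_1\cup L_2\cup L_3=L}\E_D\Big[A_{D'}^{[L_1]}B_{D''}^{[L_2]}\prod_{i\in L_3}\big(e^{-U_i(R)}-1\big)\Big].
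\]
Each $i\in L$ contributes the $\theta$-th power of at least one of $\ell_i(D')$, $\ell_i(D'')$ and $\min(1,M_i(D))$. Each of these has $\E_D$-mean at most $\ell_i(D)$, so Lemma \ref{lem:gauss}(1) applies.

Suppose now that $A$ and $B$ are conserved and $D$ is a boundary disc. The set $\{z=\bar w\}$ is a totally real plane in $\C^2$, hence a removable singularity of $F^K$. Conservation of $A$ in small discs extends $F^K$ across $\R$ in the variable $z$. So for non-real $w\in\frac18D$ we can enlarge the contour:
\[
(A_{(n)}B)_D^K(w)=-\frac1\pi\int\bar\partial\chi(z)\,(z-w)^nF^K(z,w)\,d^2z,
\]
where $\chi\in C_c^\infty(\frac12D)$ is almost analytic and equals $1$ on $\frac14D$. Integrate against $\bar\partial\phi(w)$, with $\phi$ almost analytic and supported in $\frac18D$. Fubini's theorem applies since $F^K$ grows polynomially near $\R$. The integral over $w$ vanishes because $B$ is conserved.
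\end{proof}

\subsubsection{Induction on the Dynkin diagram}

\begin{proposition}\label{prop:exist}
Every homogeneous $A\in\W_K$ has a $K$-realization.
\end{proposition}

\begin{proof}
We use induction on $|K|$. Components of the field along orthogonal subspaces are independent. So if $K'$ is a component of $K$ and $A\in\W(\g_{K'})$ has a $K'$-realization, we may take
\begin{equation}\label{factor}
A_D^L=A_D^{L\cap K'}\,\E_D\big[e^{-U_{L\setminus K'}(D)}\big].
\end{equation}
The same formula with $K'=\emptyset$ works for $A\in\mathcal H(\fa_K^\perp)$. By Lemmas \ref{lem:gen}, \ref{lem:vir} and \ref{lem:prod}, we may thus assume that $K=I$, $r\ge2$ and $s\le2r-1$. The states $A^L$ with $L\neq I$ are given by the induction hypothesis, and are compatible by Lemma \ref{lem:unique}.

Put $\tilde A_D=\sum_{L\ne I}A_D^{[L]}$. For $D'\subset\frac34D$ and $R=D\setminus D'$, summing \eqref{conn} over $L\ne I$ gives
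\[
E(D,D'):=\E_D\big[\tilde A_{D'}e^{-U_I(R)}\big]-\tilde A_D=\sum_{L\ne I}\E_D\Big[A_{D'}^{[L]}e^{-U_L(R)}\prod_{i\notin L}\big(e^{-U_i(R)}-1\big)\Big].
\]
Every term has one small factor for each node. So when the radii are comparable, Lemma \ref{lem:gauss}(1) gives
\begin{equation}\label{incr}
|E(D,D')|\lesssim_D\eps^{-s}\prod_{i\in I}\ell_i(D)^\theta.
\end{equation}
Let $D_n=B(z,2^{-n})$, and let $n_0$ be the first index with $2^{-n_0}\le\eps/8$. Define
\begin{align*}
A_D^I(z)&=\lim_{n\to\infty}\E_D\big[\tilde A_{D_n}(z)e^{-U_I(D\setminus D_n)}\big]\\
&=\tilde A_D(z)+E(D,D_{n_0})+\sum_{n\ge n_0}\E_D\big[E(D_n,D_{n+1})e^{-U_I(D\setminus D_n)}\big].
\end{align*}
We have $\E_{D_{n-1}}M_i(D_n)\lesssim_{D_{n-1}}\lambda_i(D_{n-1})$. Both parts of Lemma \ref{lem:gauss} then give, for $n\ge n_0+2$,
\[
\E_{D_{n_0}}|E(D_n,D_{n+1})|\lesssim_{D_{n_0}}\eps^{-s}\,2^{-(n-n_0)(2\Delta(\theta\bm1)-s)}\prod_i\lambda_i(D_{n_0})^\theta.
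\]
For $\theta$ close to $1$ we have $2\Delta(\theta\bm1)>2r\ge s+1$. So the series converges, and (ii) holds by construction.

By the finiteness of negative moments, each $L^k$ norm of $e^{-U_i(D\setminus D_{n_0})}$ under $\E_D$ is $\lesssim_D\min(1,\lambda_i(D)^{-1})$. By H\"older's inequality the tail of the series is then $\lesssim_D\eps^{-s}\prod_i\min(1,\lambda_i(D))^\theta$. Moreover $\lambda_i(D)\lesssim_Dm_i(D)$. The first terms are bounded by \eqref{incr} and Lemma \ref{lem:gauss}(1). This proves (iii).

Finally let $D'\subset\frac12D$ have small radius $\delta$. On $\frac12D'$, the function $A^I_D$ differs from the holomorphic function $\E_D[\tilde A_{D'}e^{-U_I(D\setminus D')}]$ by $\E_D[A^{[I]}_{D'}e^{-U_I(D\setminus D')}]$. By the estimate above, this difference is $O(\delta^{2\Delta(\theta\bm1)-s})=o(\delta)$, uniformly in $D'$. So $A^I_D$ is continuous, and its integral around a square of side $\delta/2$ is $o(\delta^2)$. By subdivision and Morera's theorem it is holomorphic.
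\end{proof}

\subsection{Descendant fields}
Fix $K\subset I$, a point $z\in\frac12D$ and a weight $\alpha\in\mathcal C_K$, as in Lemma \ref{lem:vertex}. Let $u=A^1_{(n_1)}\cdots A^m_{(n_m)}$ be a word in fields $A^a\in\W_K$ of spins $s_a$. Its level is $|u|=\sum_a(s_a-n_a-1)$. If $z$ is real, we assume that the $A^a$ are conserved on both sides of $z$.

Choose almost analytic cutoffs $\chi_a$ at scale $\delta$, equal to $1$ near $z$. We require the $\bar\partial\chi_a$ to be supported in disjoint annuli in $\frac12B_\delta$, ordered from the outside in. Let $D_a$ be the disc with centre $w_a$ and radius a small multiple of $\min(\delta,|\Im w_a|)$.

\begin{defi}
The descendant state $\ps{uV_\alpha(z)}_D^K$ is
\[
\int\E_D\Big[V_\alpha(z)\,e^{-U_K(D\setminus\bigcup_aD_a)}\prod_a(A^a)^K_{D_a}(w_a)\Big]\prod_a(w_a-z)^{n_a}\,\frac{-\bar\partial\chi_a(w_a)}\pi\,d^2w_a.
\]
For a bulk insertion the word may also contain modes at $\bar z$. For these, $z$ is replaced by $\bar z$ in the cutoff and in the power.
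\end{defi}

By Cauchy's theorem, applied to one variable at a time, this state does not depend on $\delta$ or on the cutoffs. Let $u^0V_\alpha$ denote the Wick polynomial obtained by letting $u$ act in the Fock module of weight $\alpha$.

\begin{proposition}\label{prop:desc}
The descendant states are tempered and analytic near $\mathcal C_K$, and
\begin{equation}\label{free}
\ps{uV_\alpha(z)}^K_D=\E_D\big[u^0V_\alpha(z)\,e^{-U_K(D\setminus B_\delta)}\big]+O(\delta^{\eta(\alpha)-|u|}).
\end{equation}
They satisfy every linear relation between words that has coefficients polynomial in $\alpha$ and holds on the highest-weight vectors of all Fock modules. Moreover $L_{-1}=T_{(0)}$ acts as the derivative in $z$, provided that $T$ is conserved when $z$ is real.
\end{proposition}

\begin{proof}
Analyticity follows from Lemma \ref{lem:vertex}, applied in a disc inside the innermost annulus. For \eqref{free}, replace each current by its free version and remove the potential from $B_\delta$. By Wick's theorem this gives the first term on the right. By (iii), the error in the integrand is at most
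\[
C\prod_a\operatorname{radius}(D_a)^{-s_a}e^{C\Omega(D_a)}\cdot\min\Big(1,\sum_{a}\sum_{i\in K}Y_i(B_\delta,D_a)\Big).
\]
Apply the Cauchy--Schwarz inequality and Lemma \ref{lem:vertex}. Negative powers of $|\Im w_a|/\delta$ are absorbed by $\bar\partial\chi_a$, and \eqref{free} follows. A relation valid in all Fock modules thus holds for very negative $\alpha$, and then on $\mathcal C_K$ by analyticity.

The estimate \eqref{free} remains true if the insertion is moved by at most $\delta/10$ while the hole $B_\delta$ is kept fixed. In the hole the field is free, and the derivative of $u^0V_\alpha$ is $(L_{-1}u)^0V_\alpha$. Split a segment into $O(1/\delta)$ such steps. For $\eta(\alpha)>|u|+1$, letting $\delta\to0$ gives
\[
\ps{uV_\alpha(z')}_D^K-\ps{uV_\alpha(z)}_D^K=\int_z^{z'}\ps{L_{-1}uV_\alpha(y)}_D^K\,dy.
\]
In the bulk there is also the corresponding $d\bar y$ term. This identity extends to $\mathcal C_K$ by analyticity. Applied to $L_{-1}u$, it shows that the integrand is continuous.
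\end{proof}

\subsection{Local and global Ward identities}

\begin{proposition}\label{prop:ward}
Let $\mathcal V\subset\W$ be a vertex subalgebra that contains $T$ and is conserved in the $I$-theory on every arc. Then conclusions (1)--(3) of Theorem \ref{thm:main} hold for $\mathcal V$.
\end{proposition}

\begin{proof}
Define $\ps{\bm u\V}$ by inserting the descendant states in disjoint discs. Analyticity and (2) follow from Proposition \ref{prop:desc}. Each partial derivative of $\ps{\bm u\V}$ is again a locally bounded function of the same kind, which gives (1).

The function $\ps{A(z)\bm u\V}$ is holomorphic outside the discs, which are arbitrarily small. By definition its Laurent coefficients at $z_k$ are the $\ps{A^{(k)}_{(n)}\bm u\V}$, and by (2) they vanish for large $n$. Apply a M\"obius map that sends $\infty$ to a finite point and keeps the insertions finite. By Lemma \ref{lem:unique}, the function is then $O(z^{-2s})$ at infinity. The residue theorem applied to $f(z)\ps{A(z)\bm u\V}$ gives \eqref{ward}.
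\end{proof}

\section{Conservation of the currents at the boundary}

Two observations will be used repeatedly.

\emph{Localization.} Given a test function $\phi$ in a boundary disc $D_0$, split $\phi|_\R$ into $O(1/\eps)$ pieces $\phi_k$. Extend them almost analytically in boundary discs $D_k$ of radius $\eps$. Then
\begin{equation}\label{loc}
\A^I_{D_0}(\phi)=\sum_k\E_{D_0}\big[\A^I_{D_k}(\phi_k)e^{-U_I(D_0\setminus D_k)}\big],\qquad\int\frac{|\bar\partial\phi_k|}{|\Im w|^s}\,d^2w\le C\eps^{1-s}.
\end{equation}
We say that a contribution to $A_D(w)$ has \emph{size} $F$ if it is bounded by $C|\Im w|^{-s}\E_D[e^{C\Omega(D_w)}F]$. Below, $Y_i=Y_i(D,D_w)$. By Lemma \ref{lem:bdry}, a term of size $\prod Y_i^{p_i}$ with all $p_i<p_\gamma$ contributes $O(\eps^{\Delta(\bm p)-s})$ to \eqref{loc}.

\emph{Rescaling a node.} Adding $\frac2\gamma\omega_i\ln\tau$ to $h_D$ multiplies $U_i^\partial$ and $Y_i$ by $\tau$. It leaves $U_j$ and $Y_j$ unchanged for $j\ne i$, as well as $A^L$ for $L\not\ni i$. It also preserves null sets.

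\subsection{A degenerate field in rank one}
Let $r=1$. Then $\ps{e_1,\Phi}/\sqrt2$ is the Liouville field with coupling $2b$ and background charge $Q_L=b+1/b$. In this subsection we label weights by their component along $e_1/\sqrt2$, so that $\Delta_a=\frac a2(Q_L-\frac a2)$. Consider the boundary state
\[
\Nu=\big(L_{-2}+b^{-2}L_{-1}^2\big)V_{-b},
\]
with the same constant $\mu=\mu_1$ on the whole boundary, and write $\mu_B=\mu_{B,1}$. By Lemma \ref{lem:vir} and Proposition \ref{prop:ward},
\begin{equation}\label{bpz}
\ps{\Nu(y)\V}=\Big(b^{-2}\partial_y^2+\sum_k\frac{\partial_{z_k}}{y-z_k}+\frac{\Delta_{\alpha_k}}{(y-z_k)^2}\Big)\ps{V_{-b}(y)\V}.
\end{equation}

We quote two results on the right-hand side of \eqref{bpz}. Both hold in the weak sense under the Seiberg bounds, and allow different constants $\mu_L,\mu_R$ with non-negative real parts on the two sides of $y$.
\begin{enumerate}
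\item[(a)] It vanishes if $\mu_{L,R}=\sqrt{\mu_B/\sin(\pi b^2)}\,\cos\big(2\pi b(\sigma_{L,R}-Q_L/2)\big)$ with $\sigma_L-\sigma_R=\pm b/2$ \cite{Ang}. The equation passes to the limit in $b$, so the value $2b=\sqrt2$ needs no separate treatment.
\item[(b)] If $2b<\sqrt2$, then by \cite[Theorem 1.3]{Cer1} (see also \cite{BW}) it equals
\[
\big(\mu_L^2+\mu_R^2-2\mu_L\mu_R\cos(\pi b^2)-\mu_B\sin(\pi b^2)\big)\frac{\Gamma(b^2)\Gamma(1-2b^2)}{\Gamma(1-b^2)}\ps{V_{3b}(y)\V}.
\]
\end{enumerate}

\begin{proposition}\label{prop:bpz}
For every $\gamma\in(0,\sqrt2)$, the state $\Nu$ vanishes if and only if $\mu=\mu_1^\star$. If $\gamma<1$, then $\Nu=c_1V_{3b}$ with $c_1$ given by \eqref{ci}.
\end{proposition}

\begin{proof}
The choice $\sigma_{L,R}=Q_L/2\pm b/4$ in (a) gives $\mu_L=\mu_R=\mu_1^\star$. So sufficiency and the last claim follow from (a), (b) and Lemma \ref{lem:total}. It remains to show that $\Nu$ vanishes for at most one value of $\mu$.

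Fix $\nu_0\in(1,\min(p_\gamma,\frac54))$ and $a=Q_L-b(\nu_0-\frac12)$, and choose $p$ with $\nu_0<p<\min(p_\gamma,2\nu_0-1)$. Consider the insertions $V_{-b}(y)V_a(z)V_{a'}(z')$, with $z,z'\in\HH$ and $a'\in[0,a]$. Let $\mathsf L$ and $\mathsf A$ be the total boundary and bulk masses at $\bm c=0$, after the Girsanov shift. Since $p<p_\gamma$ and $p/2<(Q_L-a)/b$, summing over dyadic annuli as in Lemmas \ref{lem:bdry} and \ref{lem:vertex} gives $\E[\mathsf L^p+\mathsf A^{p/2}]<\infty$. Put
\[
Z(\lambda)=Z_0\,\E\big[e^{-\lambda\mu\mathsf L-\lambda^2\mu_B\mathsf A}\big],\qquad\nu=\nu_0-a'/b,
\]
where $Z_0>0$ is the Girsanov prefactor. For $a'$ near $a$ we have $\nu<0$, because $Q_L>2b$. The Seiberg bounds then hold, and the correlation function is a fixed multiple of $\int_0^\infty\lambda^{-\nu-1}Z(\lambda)\,d\lambda$. Now set
\[
H(a')=\int_0^\infty\lambda^{-\nu-1}\big(Z(\lambda)-2Z(2\lambda)+Z(3\lambda)\big)\,d\lambda.
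\]
For $\nu<0$ this is $1-2^{\nu+1}+3^\nu$ times the previous integral. The bracket is $O(\lambda^p)$ at $0$, so $H$ is defined on all of $[0,a]$.

The function $H$ is analytic near $[0,a]$, locally uniformly in the positions. Indeed, approximate $V_{a'}$ as in Lemma \ref{lem:vertex}. For every $n$, the increment of the bracket at scale $\delta$ is at most
\[
C_n\delta^{-|\Im a'|^2/2}\min\big(\lambda^p,\ (1+\lambda)^C\delta^{\eta},\ \lambda^{-n}\big),
\]
with $\eta>0$. Interpolating between the three bounds shows that the integrated increments are summable when $\Im a'$ is small.

Assume that $\Nu=0$. Then the operator in \eqref{bpz} annihilates $H(a')$ for $a'$ near $a$. By analyticity it also annihilates $H(0)$, as a distribution. By M\"obius covariance, $H(0)$ is a constant multiple of $|z-\bar z|^{\Delta_{-b}-2\Delta_a}|z-y|^{-2\Delta_{-b}}$. The operator multiplies this function by
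\[
\big(b^{-2}\Delta_{-b}(\Delta_{-b}+1)+\Delta_{-b}+\Delta_a\big)\frac{(z-\bar z)^2}{|z-y|^4}=\frac{b^2\nu_0(1-\nu_0)}4\,\frac{(z-\bar z)^2}{|z-y|^4}\ne0.
\]
Hence $H(0)=0$. On the other hand $H(0)=Z_0(1-2^{\nu_0+1}+3^{\nu_0})G(\mu)$, where the prefactor is positive by convexity and
\[
G(\mu)=\int_0^\infty\lambda^{-\nu_0-1}\,\E\big[e^{-\lambda\mu\mathsf L-\lambda^2\mu_B\mathsf A}-1+\lambda\mu\mathsf L\big]\,d\lambda.
\]
So $G(\mu)=0$. But on the convex set $\{\Re\mu\ge0\}$,
\[
\Re G'(\mu)=\int_0^\infty\lambda^{-\nu_0}\,\E\big[\mathsf L\,\Re\big(1-e^{-\lambda\mu\mathsf L-\lambda^2\mu_B\mathsf A}\big)\big]\,d\lambda>0.
\]
Thus $G$ is injective there and has at most one zero.
\end{proof}

Note that $G(0)<0$. So the BPZ equation fails at $\mu=0$ for every $\gamma$, and this conclusion uses neither (a) nor (b).

\subsection{The spin-three current}
Let $\g=\slt_3$. Put $\p=\ps{\omega_2,J}$ and $T_1=\frac q2\ps{e_1,\partial J}-\frac12\ps{e_1,J}^2$. These fields commute and generate $\W_{\{1\}}$. In these variables the primary current of \cite{CHu,CH2} is
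\begin{equation}\label{W3}
W=4\p T_1-q\,\partial T_1+2\p^3-3q\,\p\,\partial\p+\frac{q^2}2\partial^2\p.
\end{equation}
It changes sign when the two nodes are exchanged.

Let $v=V_{\gamma e_2}$ be a boundary insertion in the $\{1\}$-theory, where all of $\W_{\{1\}}$ is conserved by Lemmas \ref{lem:vir} and \ref{lem:prod}. Let $L^1_n$ be the modes of $T_1$, and put
\[
\Nu_1=\big(L^1_{-2}+b^{-2}(L^1_{-1})^2\big)v.
\]
The component of $\gamma e_2$ along $e_1/\sqrt2$ is $-b$. So $\Nu_1$ is the state $\Nu$ of Proposition \ref{prop:bpz} times a non-zero free factor. Define $\Nu_2$ symmetrically.

We have $L_0^1v=-(\frac12+\frac38\gamma^2)v$, $\p_{(0)}v=-\frac\gamma2v$ and $L_{-1}v=(L^1_{-1}+\frac{3\gamma}2\p)v$. Substituting in \eqref{W3} gives
\begin{gather*}
W_{(2)}v=-2qv,\qquad W_{(1)}v=-qL_{-1}v+\big(\tfrac4\gamma L^1_{-1}-2\p\big)v,\\
W_{(0)}v=\big(-2\gamma L^1_{-2}+4\p L^1_{-1}-2\partial\p-3\gamma\p^2\big)v,
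\end{gather*}
and therefore
\begin{equation}\label{alg}
\big(W_{(0)}-L_{-1}W_{(1)}+\tfrac12L_{-1}^2W_{(2)}\big)v=-2\gamma\,\Nu_1.
\end{equation}
This computation uses only the commutation and highest-weight relations. By Proposition \ref{prop:desc} it is valid for the states.

\begin{proposition}\label{prop:sl3}
The current $W$ is conserved if and only if \eqref{star} holds.
\end{proposition}

\begin{proof}
Each interaction can be kept in full ($F$) or linearized ($L$). Linearizing means removing its bulk part and expanding its boundary part to first order. With $R=D\setminus D_w$, set $W_D^{FF}=W_D^I$ and
\begin{align*}
W_D^{FL}(w)&=\E_D\big[W_{D_w}^{\{1\}}(w)\,e^{-U_1(R)}\,(1-U_2^\partial(D))\big],\\
W_D^{LL}(w)&=\E_D\big[W_{D_w}^\emptyset(w)\,(1-U_1^\partial(D))(1-U_2^\partial(D))\big].
\end{align*}
Define $W_D^{LF}$ symmetrically, and label the anomalies in the same way.

\emph{The linearized anomaly.} By Girsanov's theorem, $W_D^{FL}(w)$ equals $W_D^{\{1\}}(w)$ minus $\mu_2$ times the integral over $y\in D\cap\R$ of the state of $W(w)v(y)$ in the $\{1\}$-theory. In the variable $w$, this state is holomorphic except for a pole of order at most three at $y$. Hence
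\begin{equation}\label{FL}
\A_D^{FL}(\phi)=-\mu_2\sum_{n=0}^2\int\frac{\phi^{(n)}(y)}{n!}\ps{W_{(n)}v(y)}^{\{1\}}_Ddy=2\gamma\mu_2\int\phi(y)\ps{\Nu_1(y)}_D^{\{1\}}dy.
\end{equation}
In the last step we integrated by parts and used $\partial_y=L_{-1}$ and \eqref{alg}. The formula for $\A^{LF}$ has the nodes exchanged and the opposite sign. By Proposition \ref{prop:bpz}, condition \eqref{star} is therefore equivalent to $\A^{FL}=\A^{LF}=0$.

\emph{The remainders.} Fix $p\in(1,p_\gamma)$. Passing from $L$ to $F$ at node $i$ produces two terms. One contains a connected part of $W_{D_w}$ involving $i$, hence a factor $\ell_i(D_w)^{p/2}$. The other contains the factor $e^{-U_i(R)}-1+U_i^\partial(D)$. Both factors are $O(Y_i^p)$. The sizes of the differences are thus
\begin{equation}\label{sizes}
\begin{array}{ll}
W^{FF}-W^{FL}: & Y_2^p,\\
W^{FL}-W^{LL}: & Y_1^p(1+Y_2),\\
W^{FF}-W^{FL}-W^{LF}+W^{LL}:\quad & Y_1^pY_2^p.
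\end{array}
\end{equation}

\emph{Necessity.} Suppose that $\A^{FF}=0$, and rescale node $2$ by $\tau\to0$. Then $\A^{FL}$ is affine in $\tau$, and it is $O(\tau^p)$ by the first line of \eqref{sizes}. So it vanishes, and similarly $\A^{LF}=0$.

\emph{Sufficiency.} Suppose that $\A^{FL}=\A^{LF}=0$. Rescaling node $1$ and using the second line of \eqref{sizes} gives $\A^{LL}=0$ in the same way. By the third line and \eqref{loc}, we then have $\A^{FF}_{D_0}(\phi)=O(\eps^{\Delta(p,p)-3})$. As $p\uparrow p_\gamma$, the exponent $\Delta(p,p)=2p(1+b^2)-b^2p^2$ tends to $2+p_\gamma>3$. Taking $p$ close to $p_\gamma$ and letting $\eps\to0$ gives $\A^{FF}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anomaly}]
By Proposition \ref{prop:bpz}, $\Nu_1=c_1V_{\gamma(2e_1+e_2)}$, and this weight lies in $\mathcal C_I$ because $\gamma<1$. When node $1$ is rescaled by $\tau$, this state is $O(\tau^2)$. So $\A^{LL}=O(\tau^p)$, and again $\A^{LL}=0$. In \eqref{loc} we may therefore replace $\A^I_{D_k}$ by $\A^{FL}_{D_k}+\A^{LF}_{D_k}$, up to an error that tends to zero.

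By \eqref{FL}, the terms $\A^{FL}_{D_k}$ contribute
\[
2\gamma\mu_2c_1\sum_k\int\phi_k(y)\,\E_{D_0}\big[V_{\gamma(2e_1+e_2)}(y)\,e^{-U_1(D_0)-U_2(D_0\setminus D_k)}\big]\,dy.
\]
As $\eps\to0$, the hole $D_k$ disappears by dominated convergence. The terms $\A^{LF}_{D_k}$ are similar, so $\ps{W(z)\V}$ has anomaly $\int\phi\sigma$.

Its principal parts at the $z_k$ are given by Proposition \ref{prop:desc}, which needs no assumption on the $\mu_i$ in the bulk. The difference between the two sides of the first formula is thus entire. By Lemma \ref{lem:unique} and (iii), $\ps{W(z)\V}=O(|\Im z|^{-3})$ near infinity, and $\sigma(y)=O(y^{-6})$ by covariance. So the difference is $O(|\Im z|^{-1}+|\Im z|^{-3})$. The maximum principle, applied to its product with $(z^2-t^2)^3$ on $|z|\le t$, shows as $t\to\infty$ that it is zero. The second formula follows by multiplying the first by $z$ and letting $z\to i\infty$.
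\end{proof}

\subsection{Higher rank}

\begin{lemma}\label{lem:step}
Let $r\ge2$, and let $A\in\W$ have spin $s\le r$. If $A$ is conserved in the $K$-theory for every $K\ne I$, then it is conserved in the $I$-theory.
\end{lemma}

\begin{proof}
By assumption, $\A^I_D$ is the anomaly of the connected part $A_D^{[I]}$. By \eqref{conn} and (iii) with $\theta=\frac12$, this part has size $\prod_{i\in I}Y_i$. So \eqref{loc} gives $\A^I_{D_0}(\phi)=O(\eps^{r+b^2(r-1)-s})$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formula \eqref{factor} also holds in boundary discs. So the fields of $\mathcal H(\fa_K^\perp)$ are conserved in the $K$-theory, and questions of conservation reduce to connected diagrams. By Lemmas \ref{lem:vir} and \ref{lem:step} and induction on the rank, $T$ is conserved for all cosmological constants. Proposition \ref{prop:ward} then gives the last sentence of the theorem.

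Assume \eqref{star}, which is inherited by subdiagrams. We show by induction on the rank that all of $\W$ is conserved. By Lemma \ref{lem:prod} it suffices to treat generators. Ranks one and two are covered by the conservation of $T$ and Proposition \ref{prop:sl3}. For $r\ge3$ we use Lemmas \ref{lem:gen} and \ref{lem:step}.

This leaves finitely many $\gamma$ in types $E_7$ and $E_8$, which we reach by continuity. The chaos measures are continuous in probability as functions of $\gamma$. The currents are built from \eqref{Tf} by finitely many contour integrals and series, with bounds that are locally uniform in $\gamma$. Products of generators that span a graded piece of some $\W_K$ at one value of $\gamma$ still span it at nearby values. So the anomaly of each free generator of $\W$ is continuous in probability as a function of $\gamma$, when the $\mu_i$ follow either branch of \eqref{star}. It vanishes outside a finite set, hence everywhere. Proposition \ref{prop:ward} completes the proof.
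\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The first claim is Proposition \ref{prop:exist}. Suppose that all the functions $\ps{A(z)\V}$ extend to a given arc. By Lemma \ref{lem:total}, all of $\W$ is conserved for the constants of this arc.

Let $K=\{i,j\}$ be an edge. The difference $A^I-A^K$ has size $\sum_{k\notin K}Y_k$. Rescaling the nodes outside $K$ by $\tau\to0$ shows that $\W$ is conserved in the $K$-theory. The conserved subalgebra $\mathcal V$ of $\W_K$ thus contains $\W$. It also contains $\mathcal H(\fa_K^\perp)$ and the conformal vector $T_K$ of $\W(\g_K)$. We claim that it contains the spin-three current $W$ of $\g_K$.

Let $\pi_2,\pi_3$ be the basic invariants of $\g_K$, and let $x^\perp$ be the coordinate on $\fa_K^\perp$. The basic invariants of $\g$ are polynomials in $(x^\perp,\pi_2,\pi_3)$. Their Jacobian in these variables is proportional to the product of the positive roots not in $\fa_K$, so it is non-zero at a generic point of $\fa_K^\perp$. Hence one of them contains a term $\pi_3P(x^\perp)$ with $P\ne0$. The operators $\ps{v,J}_{(1)}$ with $v\in\fa_K^\perp$ preserve $\mathcal V$ and act on symbols as derivatives in $x^\perp$. Applying $\deg P$ of them gives an element of $\mathcal V$ of spin three with a non-zero component along $W$. Its other components are built from $T_K$ and $\mathcal H(\fa_K^\perp)$, so $W\in\mathcal V$.

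By Proposition \ref{prop:sl3}, \eqref{star} holds on the edge $K$. Since the edge was arbitrary, \eqref{star} holds on the arc.
\end{proof}

\end{document}
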